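\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A Cauchy law for divisor-twisted character sums]{A Cauchy law for character sums \\ with a supercritical divisor twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a uniformly random Dirichlet character modulo a large prime $r$, and let $d$ be the divisor function. We prove that
\[
\frac{\pi}{\sqrt r\log r}\sum_{n\leq r}d(n)\chi(n)
\]
converges in law to the standard Cauchy distribution in the plane. We also obtain asymptotic formulae for all absolute moments of order at most one. For shorter sums, the scale of the limit is given by an arcsine law. The same results hold for the sums $\sum_{n\leq x}d(n)n^{-i\tau}$.

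These results are unconditional, and concern lengths at which orthogonality evaluates no moment beyond the second. The corresponding sum of a Steinhaus random multiplicative function is of smaller order. The limit is produced by the functional equation, together with the rare large masses of critical multiplicative chaos.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{Steinhaus random multiplicative function} is a completely multiplicative function $f$ whose values at the primes are independent and uniform on the unit circle. It is the standard model for a random Dirichlet character $\chi$ modulo a large prime $r$, and for $n\mapsto n^{-i\tau}$ with $\tau$ random and large. Harper \cite{HarperRMF} connected its partial sums to critical multiplicative chaos, and proved Helson's conjecture in the form $\E|\sum_{n\leq x}f(n)|\asymp\sqrt x(\log\log x)^{-1/4}$. Gorodetsky and Wong \cite{GW} found the limiting distribution, after Hardy \cite{Hardy} had treated the integers with a large prime factor. Twisting by the divisor function $d_\alpha$ with $\alpha>1$ moves the problem into the \textit{supercritical} phase. There, Hamdan \cite{Hamdan} showed that for fixed $\alpha\in(1,2)$ and $0<q<1/\alpha$,
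\begin{equation}\label{eq:Hamdan}
\E\bigg\{\Big|\frac1{\sqrt x}\sum_{n\leq x}d_\alpha(n)f(n)\Big|^{2q}\bigg\}\ll\frac{(\log x)^{2q(\alpha-1)}}{(\log\log x)^{3\alpha q/2}}.
\end{equation}

Much less is known about the sums that $f$ is meant to model. For twists of modulus one on the primes, Harper proved upper bounds for the low moments of character sums of length $x\leq r$ \cite{HarperTypical}, and matching lower bounds when $x\leq r^{0.499}$ \cite{HarperLower}. Limit laws are known for untwisted sums of length $x\asymp r$ \cite{BG,Hussain}, since Poisson summation reduces these to sums of essentially bounded length. When a sum and its dual both have length a power of $r$, orthogonality gives access to only finitely many moments. We are not aware of a limit law in the literature at a prescribed length of this kind.

In this paper we prove such a law for the twist by $d=d_2$, which lies at the upper end of the range of $\alpha$ in \eqref{eq:Hamdan}. The most interesting length is $x\approx r$, where Voronoi summation returns a sum of the same length.

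\subsection{Main results}
Let $\mathcal C$ be a standard planar Cauchy variable, so that
\[
\E e^{i\Re(\bar\xi\mathcal C)}=e^{-|\xi|}\quad(\xi\in\mathbb C),\qquad \PP(|\mathcal C|>v)=(1+v^2)^{-1/2}\quad(v\geq0).
\]

\begin{theorem}\label{thm:main}
Let $r\to\infty$ through the primes, and let $x=x(r)\in[1,r]$ satisfy
\[
\frac{\log^+\log(r/x)}{\log\log r}\longrightarrow\kappa\in[0,1].
\]
For $\chi$ uniformly distributed among the characters modulo $r$, put
\[
\mathcal S=\frac1{\sqrt x\log r}\sum_{n\leq x}d(n)\chi(n),\qquad \sigma=\frac2{\pi^2}\arccos\sqrt\kappa.
\]
Then $\mathcal S$ converges in law to $\sigma\mathcal C$. Moreover, for fixed $0<q<1/2$,
\[
\E|\mathcal S|^{2q}\longrightarrow\frac{\Gamma(1+q)\Gamma(\frac12-q)}{\sqrt\pi}\,\sigma^{2q},
\qquad\text{and}\qquad
\frac{\E|\mathcal S|}{\sqrt{\log\log r}}\longrightarrow\frac{2\sqrt{1-\kappa}}{\pi^{3/2}}.
\]
\end{theorem}

\begin{cor}\label{cor:full}
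For each $v\geq0$, the proportion of characters modulo $r$ with $|\sum_{n\leq r}d(n)\chi(n)|>v\sqrt r\log r$ tends to $(1+\pi^2v^2)^{-1/2}$. Furthermore,
\[
\frac1{r-1}\sum_{\chi\bmod r}\Big|\sum_{n\leq r}d(n)\chi(n)\Big|\sim\frac2{\pi^{3/2}}\sqrt r\,\log r\,\sqrt{\log\log r}.
\]
\end{cor}

\noindent For comparison, the root mean square of these sums has order $\sqrt r(\log r)^{3/2}$. The proof also applies to zeta sums.

\begin{theorem}\label{thm:zeta}
Theorem \ref{thm:main} remains true when $r$ is replaced by a real parameter $T\to\infty$ and $\chi(n)$ by $n^{-i\tau}$, where $\tau$ is uniformly distributed on $[T,2T]$.
\end{theorem}

Whenever $\kappa<1$, the random model predicts the wrong order of magnitude for all of these moments.

\begin{proposition}\label{prop:steinhaus}
As $x\to\infty$, we have $\E|\sum_{n\leq x}d(n)f(n)|^{2q}=o\big((\sqrt x\log x)^{2q}\big)$ for fixed $0<q<1/2$, and $\E|\sum_{n\leq x}d(n)f(n)|=o\big(\sqrt x\log x\sqrt{\log\log x}\big)$.
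\end{proposition}

\noindent The limit in Theorem \ref{thm:main} is zero when $\kappa=1$, and in particular when $x\leq r^{1-\epsilon}$. We do not obtain a non-degenerate law for those lengths, nor for the twists $d_\alpha$ with $\alpha\neq2$.

\medskip
The mechanism behind these results is as follows. Perron's formula and the functional equation express $\mathcal S$ as the integral of $|L(\frac12+ih,\chi)|^2/\log r$ against a kernel of size $1/|h|$, oscillating at frequency about $\log(r|h|/x)$. This density is close to one on average, but its mass on a typical unit interval is small (see \cite{HarperPartition,Atherfold}). The average is carried by rare intervals, whose mass has logarithm of order $\sqrt{\log\log r}$. Such an interval contributes to $\mathcal S$ when its distance from the origin is comparable to its mass, and these contributions add up to a Cauchy variable. The mass of the interval sits in a window of width about $e^{-j}$, where $j$ is the time at which a certain random walk attains its maximum. It survives the oscillation when $e^j>\log(r/x)$, which explains the arcsine law. Cauchy laws for Hilbert transforms of singular measures go back to Boole; see \cite{AW} for stationary random measures, and \cite{NN} for $\zeta'/\zeta$.

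To make this rigorous, we must transfer the law of a heavy-tailed integral of an Euler product from $f$ to $\chi$. We do so through its Stieltjes transform, by constructing a short Dirichlet polynomial which inverts one plus the whole integral with very high accuracy (Proposition \ref{prop:inverse}). This device is akin to mollification, and to the polynomial approximations used in the study of bounded independence \cite{Bazzi}. The separation of smooth and rough integers, and the use of a barrier to control the rough part, follow Harper \cite{HarperPartition,HarperLower}. Where \cite{Hamdan} studies level sets of the Euler product, we work under the size-biased measure, with estimates modelled on the spine method for branching random walks \cite{HuShi}.

\subsection*{Organisation}
Section \ref{sec:main} deduces Theorem \ref{thm:main} and Proposition \ref{prop:steinhaus} from three propositions. The Cauchy law for the random Euler product is proved in Section \ref{sec:cauchy}, and the two propositions which link it to characters are proved in Section \ref{sec:transfer}. Section \ref{sec:zeta} treats zeta sums. The appendices contain the estimates for Euler products and for their size-biased law.

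\subsection*{Notation}
We write $\jb h=1+|h|$ and $\log^+u=\log\max(u,1)$. The number of prime factors of $n$, with multiplicity, is $\Omega(n)$. From now on $\E$, $\PP$ and $\|\cdot\|_m$ refer to the Steinhaus function $f$, while $\E_\chi$ and $\PP_\chi$ refer to characters. The letters $c,C$ denote positive constants, and $r$ is always large.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Three propositions}\label{sec:setup}
Set $\lambda=\log(r/x)$ and
\begin{gather*}
t=\log\log r,\qquad b=\lfloor(\log t)^2\rfloor,\qquad B=e^b,\qquad J=\lfloor t\rfloor-20b,\\
H=\lceil\exp(t^{1/10})\rceil,\qquad U_0=e^{20t},\qquad U=\lfloor e^{22t}\rfloor.
\end{gather*}
Thus $B$ exceeds any fixed power of $t$, while $\exp(b^{O(1)})=H^{o(1)}$. For integers $0\leq j\leq l\leq J$, put $y_j=\exp(e^j)$ and
\[
F_j(h)=\prod_{p\leq y_j}\Big(1-\frac{f(p)}{p^{1/2+ih}}\Big)^{-1},\quad c_j=\E|F_j(h)|^2\asymp e^j,\quad \rho_j=\frac{|F_j|^2}{c_j},\quad \rho_{j,l}=\frac{\rho_l}{\rho_j}.
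\]
Let $F_j^\flat$ be the part of the Dirichlet series of $F_j$ with $\Omega(n)\leq B^{14}$. A superscript $\flat$ on any other expression means that each $F_j$ in it is replaced by $F_j^\flat$. With $y=y_J$ and $N=\sqrt r\,y^{-B^{15}}$, define
\[
R(h)=\sum_{\substack{n\leq N\\ p\mid n\Rightarrow p>y}}\frac{f(n)}{n^{1/2+ih}},\qquad c_R=\E|R(h)|^2,\qquad A(h)=F_J^\flat(h)R(h)=\sum_n\frac{a_nf(n)}{n^{1/2+ih}}.
\]
Here $a_n\in\{0,1\}$ vanishes for $n>\sqrt r/y$, and equals one if $n\leq N$ and $\Omega(n)\leq B^{14}$. By Rankin's trick, the integers $n\leq r$ with $\Omega(n)>B^{14}$ have reciprocal sum $O(e^{-B})$. Since $\log y\asymp B^{-20}\log r$, it follows that
\begin{equation}\label{eq:normalisation}
2c_Jc_R=\big(1+O(B^{-5})\big)\log r,\qquad c_R\asymp B^{20}.
\end{equation}

It is enough to prove Theorem \ref{thm:main} for even and odd characters separately. Fix $\mathfrak a\in\{0,1\}$, and let $\E_\chi$ be the average over the characters with $\chi(-1)=(-1)^{\mathfrak a}$. Under $\E_\chi$, polynomials in $f$ are evaluated at $f=\chi$. We have
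\begin{equation}\label{eq:orth}
\E_\chi\big\{\chi(n)\overline{\chi(n')}\big\}=\E\big\{f(n)\overline{f(n')}\big\}\qquad(n,n'\leq r/y).
\end{equation}
By a \textit{short polynomial} we mean a linear combination of monomials $f(n)\overline{f(n')}$ with $nn'$ being $y$-smooth and $\Omega(nn')\ll B^{14}$. By \eqref{eq:orth}, the two averages agree on the product of a short polynomial with at most two values of $R$ and at most two values of $\overline R$.

\begin{proposition}[Approximate inverses]\label{prop:inverse}
Let $Z=\int\Pi_a\dd\mu(a)$, where each $\Pi_a$ is a product of one or two of the variables $\rho_j(h)$. Suppose that the complex measure $\mu$ has total variation at most $e^{O(t)}$, and that $\Re\mu\geq|\mu|/(2B)$. Then there is a short polynomial $P$ with
\[
\|P\|_2\leq1,\qquad \big\|1-P\cdot(1+Z^\flat)\big\|_2\leq e^{-t^2}.
\]
\end{proposition}

The last inequality concerns a short polynomial, so it holds under $\E_\chi$ too. As $|1+Z^\flat|\geq1$, we deduce that
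\begin{equation}\label{eq:close}
\E_\chi\Big|P-\frac1{1+Z^\flat}\Big|^2\leq e^{-2t^2},
\end{equation}
and likewise under $\E$. Suppose that $G=1$ or $G=\rho_J(h)(1+|R(h)|^2/c_R)$. Then $G^\flat$ has second moment $e^{O(t)}$ under both averages, and $\E_\chi\{G^\flat P\}=\E\{G^\flat P\}$. Cauchy--Schwarz and Lemma \ref{lem:euler}(iv) give
\begin{equation}\label{eq:transfer}
\E_\chi\Big\{\frac{G^\flat}{1+Z^\flat}\Big\}=\E\Big\{\frac G{1+Z}\Big\}+O(e^{-t^2/2}).
\end{equation}

A \textit{kernel} is a function supported on $[-U,U]$ which is $O(1/\jb h)$. A random variable $X$ is \textit{small} if
\[
\E|X|^{2q}=o(1)\ \text{ for each fixed }q\in(0,1/2),\qquad\text{and}\qquad\E|X|=o(\sqrt t),
\]
and similarly under $\E_\chi$. Small errors do not affect any conclusion of Theorem \ref{thm:main}. By H\"older's inequality, the first condition holds if there is an event $\mathcal A$ with
\begin{equation}\label{eq:criterion}
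\E|X|\ll t,\qquad\E\{|X|\one(\mathcal A)\}=o(1),\qquad\PP(\mathcal A^c)\ll B^{-1/2}.
\end{equation}

\begin{proposition}[Removing the large primes]\label{prop:large}
For any deterministic kernel $K$, the variables
\[
\frac1{c_Jc_R}\int K(h)A(h)^2\dd h\qquad\text{and}\qquad\int K(h)\Big(\frac{|A(h)|^2}{c_Jc_R}-\rho_J^\flat(h)\Big)\dd h
\]
are small under $\E_\chi$. The same holds under any probability measure on completely multiplicative functions, unimodular on $[1,r/y]$, which satisfies \eqref{eq:orth}.
\end{proposition}

An \textit{admissible phase} is a smooth real function $\phi$ on $H\leq|h|\leq U$, possibly random but independent of $f$, such that
\begin{gather}
\lambda-O(1)\leq|\phi'|\ll\lambda+t,\qquad|\phi''|\ll1,\label{eq:phase1}\\
\E\Big|\int_Ie^{i(l\phi(h)-\theta h)}\dd h\Big|^2\ll\max_{h\in I}|h|,\label{eq:phase2}
\end{gather}
uniformly over intervals $I$ in its domain, integers $l\neq0$ and real $\theta$.

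\begin{proposition}[Cauchy law]\label{prop:cauchy}
Let $k$ be a real kernel, independent of $f$, such that
\[
k(h)=\frac{e^{-h^2/U_0^2}\cos\phi(h)}{2\pi|h|}\qquad(H\leq|h|\leq U)
\]
for an admissible phase $\phi$. Let $V=\int k(h)\rho_J(h)\dd h$. Then for fixed $\xi\in\mathbb R$ and $0<q<1/2$,
\[
\E e^{i\xi V}\to e^{-\sigma|\xi|},\qquad\E|V|^{2q}\ll_q1,\qquad\frac{\E|V|}{\sqrt t}\to\frac{4\sqrt{1-\kappa}}{\pi^{5/2}}.
\]
\end{proposition}

\subsection{Reduction to an integral of an Euler product}\label{sec:reduction}
The weight $w(v)=\frac1{2\pi i}\int_{(2)}v^{-z}e^{z^2/U_0^2}\frac{\mathrm dz}z$ is a Gaussian tail probability, and satisfies $|w(v)-\one(v\leq1)|\leq\exp(-\frac14U_0^2\log^2v)$. The terms $n>2x$ therefore contribute $O(1)$ to $\sum d(n)\chi(n)w(n/x)$. For the others, Cauchy--Schwarz and $\sum_{n\leq2x}d(n)^4\ll x(\log2x)^{15}$ give
\begin{equation}\label{eq:smoothing}
\sum_{n\leq2x}d(n)^2\big|w(n/x)-\one(n\leq x)\big|^2\ll x(\log2x)^{15/2}\Big(\frac1x+\frac1{U_0}\Big)^{1/2}\ll x.
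\end{equation}
Since $x\leq r$, orthogonality shows that smoothing by $w$ changes $\mathcal S$ by $o(1)$ in $L^2$.

The principal character can be ignored. Indeed, $\mathcal S\ll\sqrt r$ there, and the polynomials below have second moment $e^{O(t)}$. For the other characters, Mellin inversion and the trivial bound $L(s,\chi)\ll r\jb h$ yield
\begin{equation}\label{eq:mellin}
\mathcal S=\frac1{\log r}\int_{-U}^UK_0(h)L(s,\chi)^2\dd h+\text{small},\qquad K_0(h)=\frac{x^{ih}e^{s^2/U_0^2}}{2\pi s},\quad s=\tfrac12+ih.
\end{equation}

Let $\varepsilon=\varepsilon(\chi)$ be the Gauss sum of $\chi$ divided by $i^{\mathfrak a}\sqrt r$, and put
\[
X(h)=(r/\pi)^{-ih}\,\Gamma\big(\tfrac{\bar s+\mathfrak a}2\big)\big/\Gamma\big(\tfrac{s+\mathfrak a}2\big).
\]
The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} states that $L(s,\chi)=A_0+\varepsilon X\overline{A_0}$, where $A_0=\sum_n\chi(n)n^{-s}v_s(n)$. The weights depend on $\chi$ only through $\mathfrak a$. With $u=n/\sqrt{r\jb h}$, they satisfy $v_s(n)=1+O(u^{1/6})$ and $v_s(n)\ll_C(1+u)^{-C}$. For $|h|\leq U$ the terms $n>r^{2/3}$ contribute $O(1)$, and \eqref{eq:orth} gives
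\begin{equation}\label{eq:afe}
\E_\chi|A_0-A|^2\ll1+\log\big(\sqrt{rU}/N\big)\ll B^{-5}\log r.
\end{equation}
By Cauchy--Schwarz, replacing $L(s,\chi)^2$ in \eqref{eq:mellin} by
\[
(A+\varepsilon X\overline A)^2=A^2+2\varepsilon X|A|^2+\varepsilon^2X^2\overline A^2
\]
costs $O(tB^{-5/2})$ in $L^1$. We apply Proposition \ref{prop:large} to each of the three terms, conjugating the last. With $K=K_0X\one(|h|\leq U)$, this gives
\begin{equation}\label{eq:reduced}
\mathcal S=\frac{2c_Jc_R}{\log r}\,\varepsilon\,\mathcal V^\flat+\text{small},\qquad\mathcal V=\int K(h)\rho_J(h)\dd h.
\end{equation}

By Stirling's formula, for $H\leq|h|\leq U$,
\[
K(h)=\frac{e^{-h^2/U_0^2}e^{i\phi(h)}}{2\pi|h|}+O\big(h^{-2}+U_0^{-2}\big),\qquad\phi'(h)=-\lambda-\log\frac{|h|}{2\pi}.
\]
The error term changes $\mathcal V^\flat$ by $o(1)$ in $L^1$, so we remove it from $K$. Since $|\phi''(h)|=1/|h|$, the second derivative test \cite[Lemma 4.4]{Titchmarsh} shows that $\phi$ is admissible.

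\subsection{Passing from characters to the random model}\label{sec:conclusion}
Fix $\theta\in\mathbb R$, and let $k=\Re(e^{-i\theta}K)$ and $V=\Re(e^{-i\theta}\mathcal V)$. Proposition \ref{prop:cauchy} applies to $V$. For real $u\ll1$, use Proposition \ref{prop:inverse} with
\[
Z=\int\Big(\frac{|uk(h)|}B-iuk(h)\Big)\rho_J(h)\dd h.
\]
The real parts of $Z$ and $Z^\flat$ have mean $O(|u|t/B)$. Hence \eqref{eq:transfer} gives
\begin{equation}\label{eq:stieltjes}
\E_\chi\Big\{\frac1{1-iuV^\flat}\Big\}=\E\Big\{\frac1{1-iuV}\Big\}+O\Big(\frac{|u|t}B+e^{-t^2/2}\Big).
\end{equation}

For $0<q\leq1/2$ and real $v$, the power $|v|^{2q}$ is a constant multiple of
\[
\int_0^\infty\Big(1-\Re\frac1{1-iuv}\Big)\frac{\mathrm du}{u^{1+2q}}.
\]
The range $u\geq1$ contributes $O_q(1)$. The range $u\leq e^{-3t}$ contributes $o(1)$ on average, since $V$ and $V^\flat$ have second moments $O(t^2e^{2t})$. Using \eqref{eq:stieltjes} in between, we find that
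\begin{equation}\label{eq:moments}
\E_\chi|V^\flat|^{2q}=\E|V|^{2q}+O_q(1),
\end{equation}
uniformly in $\theta$. In particular $\E_\chi|\mathcal V^\flat|^{2q}\ll_q1$ for every $q<1/2$. Proposition \ref{prop:cauchy} is also uniform in $\theta$, as its kernel may vary with $r$. The identity $|z|=\frac14\int_0^{2\pi}|\Re(e^{-i\theta}z)|\dd\theta$ therefore gives
\[
\E_\chi|\mathcal V^\flat|=\big(2\pi^{-3/2}\sqrt{1-\kappa}+o(1)\big)\sqrt t.
\]
Together with \eqref{eq:normalisation} and \eqref{eq:reduced}, this proves the formula for the first moment.

It remains to account for the root number. For fixed $l\geq1$ and $r\nmid nn'$, the average $\E_\chi\{\varepsilon^l\chi(n)\overline{\chi(n')}\}$ is $r^{-l/2}$ times a combination of two hyper-Kloosterman sums, with coefficients of modulus one. Each of these sums is at most $lr^{(l-1)/2}$ in absolute value, by Deligne's bound \cite{Deligne}. The polynomial $P$ attached to $Z$ has $r^{o(1)}$ coefficients, each of modulus at most one. So $\E_\chi\{\varepsilon^lP\}=o(1)$, and \eqref{eq:close} shows that $\E_\chi\{\varepsilon^l/(1-iuV^\flat)\}\to0$ for each fixed real $u$. For $l=0$, \eqref{eq:stieltjes} and Proposition \ref{prop:cauchy} give
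\[
\E_\chi\Big\{\frac1{1-iuV^\flat}\Big\}=\int_0^\infty e^{-v}\,\E e^{iuvV}\dd v+o(1)\longrightarrow\frac1{1+\sigma|u|}.
\]

A finite complex measure on $\mathbb R$ is determined by its Stieltjes transform on $i\mathbb R\setminus\{0\}$. Any subsequential limit $(\varepsilon_\infty,\mathcal V_\infty)$ of the tight pair $(\varepsilon,\mathcal V^\flat)$ therefore satisfies
\[
\E\big\{\varepsilon_\infty^l\,e^{i\Re(\bar\xi\mathcal V_\infty)}\big\}=\one(l=0)\,e^{-\sigma|\xi|}\qquad(l\geq0,\ \xi\in\mathbb C).
\]
Thus $\mathcal V_\infty$ has the law of $\sigma\mathcal C$ and is independent of the unimodular variable $\varepsilon_\infty$. As $\mathcal C$ is rotation invariant, $\mathcal S$ converges in law to $\sigma\mathcal C$. The moments of order less than one converge as well, because they are all bounded. Integrating the tail of $|\mathcal C|$ gives $\E|\mathcal C|^{2q}=\Gamma(1+q)\Gamma(\frac12-q)/\sqrt\pi$. This proves Theorem \ref{thm:main}, and Corollary \ref{cor:full} is the case $x=r$.\qed

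\begin{proof}[Proof of Proposition \ref{prop:steinhaus}]
Make the definitions of Section \ref{sec:setup} with $r=x^3$; primality plays no role for $f$. The coefficient of $A^2$ at $n\leq2x$ is $d(n)$ unless $\Omega(n)>B^{14}$, and the exceptional $n$ contribute $o(x)$ to $\sum_{n\leq 2x} d(n)^2$. By \eqref{eq:smoothing} and Mellin inversion, $x^{-1/2}\sum_{n\leq x}d(n)f(n)$ differs from $\int_{-U}^UK_0A^2\dd h$ by $O(1)$ in $L^2$. Now apply Proposition \ref{prop:large} under $\E$.
\end{proof}

\section{Proof of Proposition \ref{prop:cauchy}}\label{sec:cauchy}

\subsection{The size-biased Euler product}
Let $j_0=4b$, and split $\rho_J=g\nu$ into the independent stationary processes
\[
g=\rho_{j_0},\qquad\nu=\rho_{j_0,J}.
\]
Both have mean one, and $\E g(h)^2\ll B^8$ by Lemma \ref{lem:euler}. Let $j_1$ be the point of $[j_0,J]$ nearest to $\lfloor\log^+\lambda\rfloor-b$. Then
\begin{equation}\label{eq:j1}
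j_1/J\to\kappa,\qquad\lambda\ll B^{20}e^{j_1},\qquad\text{and either }j_1=j_0\text{ or }\lambda\geq Be^{j_1}.
\end{equation}
Put $\delta=e^{-j_1}B^{-30}$, and define
\[
m_j(h)=\int_{|v-h|\leq e^{-j}}\nu(v)\dd v,\qquad M=\int_{|v|\leq\delta}\nu(v)\dd v,\qquad W_j=\log\rho_j(0)-j.
\]
The size-biased measure is $\mathrm d\PP^*=\rho_J(0)\dd\PP$. Under $\PP^*$, nearly all of the local mass is either very close to the origin or relatively far from it. To state this, let
\[
E_+=\Big\{\int_{\delta\leq|v|\leq2}\nu(v)\dd v\leq e^{-t^{1/4}}M,\ \ M\leq e^{t^{3/5}}\Big\},\qquad E_-=\big\{m_{j_1}(0)\leq e^{-t^{1/4}}m_{j_0}(0)\big\}.
\]

\begin{lemma}\label{lem:spine}
Write $W^*=\max_{0\leq j\leq J}W_j$.
\begin{enumerate}
\item[(i)] Uniformly in $a\in\mathbb R$, each of the events $\{W^*-W_J\leq t^{1/4}\}$, $\{\log m_{j_0}(0)\leq t^{1/4}\}$, $\{|\log m_{j_0}(0)-a|\leq t^{1/4}\}$ and $(E_+\cup E_-)^c$ has $\PP^*$-probability $O(t^{-1/6})$.
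\item[(ii)] The events $\{W^*>\frac12t^{3/5}\}$ and $\{\log m_{j_0}(0)>t^{3/5}\}$ have $\PP^*$-probability $O(1/B)$.
\item[(iii)] $\PP^*(E_+)\to\frac2\pi\arccos\sqrt\kappa$, and $t^{-1/2}\,\E^*\{\one(E_+)\log^+M\}\to2\sqrt{(1-\kappa)/\pi}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:spine}.
\end{proof}

We first discard the range $|h|<H$. Its contribution to $V$ has $L^1$ norm $O(t^{1/10})$. The event $\int_{-H-1}^{H+1}\nu\leq BH$ fails with probability $O(1/B)$, and on this event the $L^1$ norm is
\[
\ll t^{1/10}\,\PP^*\big(m_{j_0}(0)\leq BH\big)\ll t^{1/10-1/6}.
\]
So the contribution is small, by \eqref{eq:criterion}. We assume from now on that $k(h)=0$ for $|h|<H$. In the next three subsections, $e^{-3t}\leq\xi\ll1$.

\subsection{Decoupling the unit intervals}
Let $I_n=[n,n+1)$ run over the unit intervals which make up $H\leq|h|\leq U$. Attach to each of them an independent copy $\nu^{(n)}$ of the whole process $\nu$, keeping $g$ and $\phi$ common, and put $\widetilde V=\sum_n\int_{I_n}kg\nu^{(n)}$. We claim that
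\begin{equation}\label{eq:decouple}
\E e^{i\xi V}=\E e^{i\xi\widetilde V}+O(\xi t^2/B).
\end{equation}

In proving this we may set $k=0$ within $1/B$ of the integers, at a cost of $O(\xi t/B)$. We use a form of Lindeberg's replacement method. For $u\in[0,1]$, declare each prime $y_{j_0}<p\leq y$ to be \textit{shared} with probability $u$, independently. All intervals use the same value $f(p)$ at a shared prime, and independent values otherwise. Let $\rho^u$ be the resulting density, including the factor $g$, and let $V_u=\int k\rho^u$. Then $V_1$ and $V_0$ have the laws of $V$ and $\widetilde V$, and
\[
\frac{\mathrm d}{\mathrm du}\E e^{i\xi V_u}=\sum_{y_{j_0}<p\leq y}\Big(\E\{e^{i\xi V_u}\mid p\text{ shared}\}-\E\{e^{i\xi V_u}\mid p\text{ not shared}\}\Big).
\]

The factor of $\rho^u(h)$ at $p$ has mean one and is $1+O(p^{-1/2})$. For $h,h'$ in different intervals, the covariance of the two factors is $2p^{-1}\cos((h-h')\log p)+O(p^{-2})$ if $p$ is shared, and zero if not. For $h,h'$ in the same interval it does not depend on whether $p$ is shared. Expand the exponential to second order about its value with this factor omitted, and then restore the factor. By Lemma \ref{lem:euler}(iv), the summand equals
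\[
-\frac{\xi^2}p\iint\cos\big((h-h')\log p\big)\,\E\big\{k(h)k(h')\rho^u(h)\rho^u(h')e^{i\xi V_u}\big\}\dd h\dd h'+O\Big(\frac{\xi^2e^{O(t)}}{p^{3/2}}\Big),
\]
where $h$ and $h'$ lie in different intervals. The errors have a negligible sum, as $y_{j_0}=\exp(B^4)$. In the main term, $1/B\leq|h-h'|\leq2U$. By Lemma \ref{lem:euler}(i), the sum over $p$ of $p^{-1}\cos((h-h')\log p)$ is then $O(B^{-3})$. Parts (i) and (ii) of that lemma also give $\E\{\rho^u(h)\rho^u(h')\}\ll\E\rho_b(0)^2\ll B^2$. The derivative is therefore $O(\xi^2t^2/B)$, and \eqref{eq:decouple} follows.

\subsection{The diffuse part}
In expressions attached to $I_n$, we now write $\nu$ for $\nu^{(n)}$, and form the masses $m_j$ from this copy. Put $m=m_{j_1}$. Fix a smooth decreasing function $\psi$, equal to one on $[0,1]$ and to zero on $[2,\infty)$. With $\Theta(h)=|h|/(\xi B^{20})$, let
\[
D=\sum_nD_n,\qquad D_n=\int_{I_n}k(h)g(h)\nu(h)\,\psi\Big(\frac{m(h)}{\Theta(h)}\Big)\dd h.
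\]
Let $\overline D$ be the conditional expectation of $D$ given $\phi$ and all copies of $(f(p))_{p\leq y_{j_1}}$.

\begin{lemma}\label{lem:diffuse}
We have $\E|D-\overline D|^2\ll1/(\xi B)$ and $\E|\overline D|\ll t/B$.
\end{lemma}
\begin{proof}
The $D_n$ are conditionally independent. Let $\partial_p$ denote differentiation in the argument of $f(p)$. The Poincar\'e inequality on the torus gives
\[
\E|D-\overline D|^2\leq\sum_n\sum_{y_{j_1}<p\leq y}\E|\partial_pD_n|^2.
\]
By the chain rule, $\partial_pD_n=\int a(v)\,\partial_p\log\nu(v)\dd v$, where
\[
a(v)=\nu(v)\bigg(\one(v\in I_n)\,k(v)g(v)\psi\Big(\frac{m(v)}{\Theta(v)}\Big)+\int_{\substack{h\in I_n\\|h-v|\leq e^{-j_1}}}\frac{k(h)g(h)\nu(h)}{\Theta(h)}\psi'\Big(\frac{m(h)}{\Theta(h)}\Big)\dd h\bigg)
\]
and $\partial_p\log\nu(v)=-2\Im(f(p)p^{-1/2-iv})+O(1/p)$. Partition the line into cells $Q$ of length $e^{-j_1}$. For $|v|\leq3$, Lemma \ref{lem:euler}(i) gives $\sum_{y_{j_1}<p\leq y}p^{-1-iv}\ll\min(t,e^{-j_1}/|v|)$. Expanding the square and using Schur's test over the cells, we obtain
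\[
\sum_p|\partial_pD_n|^2\ll\sum_p\frac1p\Big|\int a(v)p^{-iv}\dd v\Big|^2+\frac1{y_{j_1}}\Big(\int|a|\Big)^2\ll t\sum_Q\Big(\int_Q|a|\Big)^2.
\]
Let $\mathcal L=\{h\in I_n:m(h)\leq2\Theta(h)\}$, and let $3Q$ be the union of $Q$ and its two neighbours. By Fubini's theorem, $\int_Q|a|\ll\int_{3Q\cap\mathcal L}|k|g\nu$. Each cell meeting $\mathcal L$ has $\nu$-mass $O(\Theta(n))$, so Cauchy--Schwarz gives $(\int_Q|a|)^2\ll\Theta(n)\int_{3Q\cap I_n}k^2g^2\nu$. Therefore
\[
\E|D-\overline D|^2\ll tB^8\sum_n\frac{\Theta(n)}{n^2}\ll\frac{t^2}{\xi B^{12}}.
\]

For the second claim, put $\gamma=\rho_{j_0,j_1}$ and $\gamma_1=\rho_{j_1,J}$, and let $\E_1$ denote expectation over $\gamma_1$. By stationarity of $\gamma_1$, we have $\overline D=\int kg\Gamma$ with
\[
\Gamma(h)=\gamma(h)\,\E_1\bigg\{\gamma_1(0)\,\psi\Big(\frac1{\Theta(h)}\int_{|v|\leq e^{-j_1}}\gamma(h+v)\gamma_1(v)\dd v\Big)\bigg\}.
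\]
If $j_1=j_0$, then $\Gamma$ is deterministic, monotone in $|h|$ and bounded by one. Expand $g$ in the orthonormal monomials in $f$. Using \eqref{eq:phase2} and partial integration on dyadic intervals, we get
\[
\E|\overline D|^2\leq\E g(0)^2\cdot\sup_\theta\E\Big|\int k(h)\Gamma(h)e^{-i\theta h}\dd h\Big|^2\ll B^8/H.
\]
Otherwise $\lambda\geq Be^{j_1}$, by \eqref{eq:j1}. On each $I_n$ we have $0\leq\Gamma\leq\gamma$ and
\[
|\Gamma'(h)|\ll\gamma(h)\Big(1+\sup_{|v|\leq e^{-j_1}}\big|(\log\gamma)'(h+v)\big|\Big).
\]
Under $\PP^*$, the $l$-th derivative of $\log\gamma$ ($l=1,2$) is a sum of independent terms with means $O((\log p)^l/p)$ and variances $O((\log p)^{2l}/p)$. Its $L^1$ norm is thus $O(e^{lj_1})$, and \eqref{eq:sobolev} gives $\E|\Gamma'(h)|\ll e^{j_1}$. Also $\E|g'(h)|\ll e^{j_0}$. Integrating by parts on each $I_n$ and using \eqref{eq:phase1}, we conclude that $\E|\overline D|\ll te^{j_1}/\lambda\leq t/B$.
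\end{proof}

\subsection{The large masses}
Define
\[
V^\#=\sum_nV_n,\qquad V_n=\one\Big(\int_{n-1}^{n+2}\nu\leq\frac{B|n|}\xi\Big)\int_{I_n}kg\nu\Big(1-\psi\Big(\frac m\Theta\Big)\Big).
\]
By Markov's inequality, $\widetilde V=V^\#+D$ outside an event of probability $O(\xi t/B)$. Lemma \ref{lem:diffuse} therefore gives
\begin{equation}\label{eq:removeD}
\big\|e^{i\xi\widetilde V}-e^{i\xi V^\#}\big\|_2^2\ll\xi t/B+\xi\,\E|\overline D|+\xi^2\,\E|D-\overline D|^2\ll\xi t/B.
\end{equation}
Put
\begin{equation}\label{eq:errors}
\varpi(\xi)=\PP^*\big(E_+\cap\{\xi M\geq BH\}\big),\qquad\mathcal E(\xi)=b\,t^{-1/6}\,\one\big(\xi\geq e^{-t^{3/5}}\big)+B^{-1/3}.
\end{equation}

\begin{lemma}\label{lem:atoms}
We have $\E e^{i\xi V^\#}=e^{-\xi\varpi(\xi)/\pi}+O\big(\xi\varpi(\xi)/b+\xi\mathcal E(\xi)\big)$.
\end{lemma}
\begin{proof}
The $V_n$ are independent given $g$ and $\phi$. Let $u_n=\E\{e^{i\xi V_n}-1\mid g,\phi\}$. Then $|1+u_n|\leq1$ and $|u_n|\leq\xi\int_{I_n}|k|g$. Hence $\prod(1+u_n)$ differs from $\exp(\sum u_n)$ by at most $\sum|u_n|^2$, which has mean $O(\xi^2B^8/H)$. Since $\Re u_n\leq0$, it is enough to prove that
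\begin{equation}\label{eq:exponent}
\E\Big|\sum_nu_n+\frac{\xi\varpi(\xi)}\pi\Big|\ll\frac{\xi\varpi(\xi)}b+\xi\mathcal E(\xi).
\end{equation}

Let $N_n=\int_{I_n}\nu\,\one(m>\Theta/2)$. If $N_n=0$ then $V_n=0$. With the convention $0/0=0$, we can write
\[
e^{i\xi V_n}-1=\int_{I_n}\nu(h)\mathcal J(h)\dd h,\qquad\mathcal J(h)=\one\Big(m(h)>\frac{\Theta(h)}2\Big)\frac{e^{i\xi V_n}-1}{N_n}.
\]
When weighted by $\nu(h)$, the process $\nu(h+\cdot)$ has the law of $\nu$ under $\PP^*$. Thus $\sum u_n=\E^*\int\mathcal J(h)\dd h$, where for each $h$ we evaluate $\mathcal J(h)$ on one size-biased copy of $\nu$, translated so that its origin lies at $h$. In this representation $m=m(h)$, $M$ and $E_\pm$ do not depend on $h$. The expectation $\E^*$ acts only on $\nu$, and all error terms below are measured in $L^1$ with respect to the original law of $(g,\phi)$.

In this norm $\mathcal J(h)\ll\xi/|h|$. Points within $\delta$ of an integer therefore contribute $O(\xi t\delta)$, and may be removed or restored at will. Moreover $\mathcal J(h)$ vanishes unless
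\[
\frac{|h|}{2\xi B^{20}}<m\leq m_{j_0}\leq\frac{2B|h|}\xi.
\]
These inequalities exclude $E_-$. They confine $\log|h|$ to an interval of length $O(b)$, and they imply $m_{j_0}\geq1/\xi$ because $|h|\geq H$. By Lemma \ref{lem:spine}(i) and (ii), the complement of $E_+$ contributes $O(\xi\mathcal E(\xi))$.

Now work on $E_+$, and put $\beta(h)=1-\psi(M/\Theta(h))$. If $M<\frac34\Theta(h)$, then $V_n=0$ and $\beta(h)=0$. Otherwise $N_n$, and $m(v)$ for $|v-h|\leq\delta$, are all equal to $M(1+O(e^{-t^{1/4}}))$. In particular $\mathcal J(h)\ll1/M$, and the range $|h|<2\xi M/B$ contributes $O(\xi/B)$. For larger $|h|$, the indicator in the definition of $V_n$ equals one. For $|v-h|\leq\delta$ we have $\E|g(v)-g(h)|\ll\delta e^{j_0}\ll1/B$, and $k(v)-k(h)\ll1/(B|h|)$ by \eqref{eq:phase1} and \eqref{eq:j1}. Consequently
\[
V_n=k(h)g(h)\beta(h)M+O\Big(\frac M{B|h|}\Big).
\]
We have shown that $\sum u_n=\E^*\{\one(E_+)\Lambda\}+O(\xi\mathcal E(\xi))$, where
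\[
\Lambda=\frac1M\int_{|h|\geq2\xi M/B}\big(e^{i\xi k(h)g(h)\beta(h)M}-1\big)\dd h.
\]

The integrand is supported on $H\leq|h|\leq\xi MB^{20}$. So $\Lambda\ll\xi b$ always, and $\Lambda=0$ if $\xi M<HB^{-20}$. By Lemma \ref{lem:spine}(i) and the bound on $M$ in $E_+$, the case $HB^{-20}\leq\xi M<BH$ contributes $O(\xi\mathcal E(\xi))$.

Suppose finally that $\xi M\geq BH$. On the support of the integrand, $e^{-h^2/U_0^2}=1+O(e^{-t})$. The substitution $h=\xi Mv$ gives
\[
\frac\Lambda\xi=\int_{2/B\leq|v|\leq B^{20}}\big(e^{i\alpha(v)g(h)\cos\phi(h)}-1\big)\dd v+O(1/B),\qquad\alpha(v)=\frac{1-\psi(B^{20}/|v|)}{2\pi|v|}.
\]
Split the range into intervals of relative length $\asymp1/B$. On each of them $\alpha$ is constant up to $O(1/(B|v|))$, and Lemma \ref{lem:equi} applies. Writing $\mathrm J_0$ for the Bessel function, we obtain
\begin{align*}
\frac\Lambda\xi&=\int_{2/B\leq|v|\leq B^{20}}\E\big\{\mathrm J_0(\alpha(v)g(0))-1\big\}\dd v+O(1/b)\\
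&=\int_{\mathbb R}\E\Big\{\mathrm J_0\Big(\frac{g(0)}{2\pi|v|}\Big)-1\Big\}\dd v+O(1/b).
\end{align*}
The last step uses $1-\mathrm J_0(u)\ll\min(1,u^2)$ and $\E g(0)^2\ll B^8$. Since $\int_0^\infty(1-\mathrm J_0(u))u^{-2}\dd u=1$ and $\E g(0)=1$, the final integral equals $-1/\pi$. This proves \eqref{eq:exponent}.
\end{proof}

\subsection{Conclusion of the proof}
For fixed $\xi>0$, Lemma \ref{lem:spine}(i) and (iii) give $\varpi(\xi)/\pi\to\sigma$. The convergence of the characteristic function follows from \eqref{eq:decouple}, \eqref{eq:removeD} and Lemma \ref{lem:atoms}.

For the moments, note that $2(1-\E\cos\xi V^\#)=\|1-e^{i\xi V^\#}\|_2^2$, and that this is $O(\xi)$ by Lemma \ref{lem:atoms}. The triangle inequality in $L^2$ and \eqref{eq:removeD} show that replacing $V^\#$ by $\widetilde V$ changes it by $O(\xi\sqrt{t/B})$. With \eqref{eq:decouple}, we obtain
\[
1-\E\cos\xi V=\frac{\xi\varpi(\xi)}\pi\big(1+O(\xi+1/b)\big)+O\big(\xi\mathcal E(\xi)\big)\qquad(e^{-3t}\leq\xi\leq1).
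\]
For smaller $\xi$, the left-hand side is at most $\xi^2\E V^2\ll\xi^2t^2e^{2t}$. It is therefore $O(\xi)$ on $(0,1]$. As $|V|^{2q}$ is a constant multiple of $\int_0^\infty(1-\cos\xi V)\xi^{-1-2q}\dd\xi$, the moments with $q<1/2$ are bounded. Finally,
\begin{equation}\label{eq:errorintegral}
\int_{e^{-3t}}^1\mathcal E(\xi)\frac{\mathrm d\xi}\xi\ll b\,t^{3/5-1/6}=o(\sqrt t),
\end{equation}
and $\varpi$ vanishes below $e^{-3t}$. Hence
\[
\E|V|=\frac2\pi\int_0^\infty\frac{1-\E\cos\xi V}{\xi^2}\dd\xi=\frac{2+o(1)}{\pi^2}\,\E^*\Big\{\one(E_+)\log^+\frac M{BH}\Big\}+o(\sqrt t).
\]
Lemma \ref{lem:spine}(iii) completes the proof.\qed

\section{Proofs of Propositions \ref{prop:inverse} and \ref{prop:large}}\label{sec:transfer}

\subsection{Proof of Proposition \ref{prop:inverse}}
We view $\Phi=1/(1+Z)$ as a function on the torus of $(f(p))_{p\leq y}$. The hypothesis on $\mu$ gives
\begin{equation}\label{eq:sector}
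|\Phi|\leq1,\qquad\int\Pi_a\dd|\mu|(a)\leq2B|1+Z|.
\end{equation}

We first bound the derivatives of $\Phi$ of order $\ell=\lceil t^3\rceil$. Put $z_p=f(p)/\sqrt p$. Each $\rho_j(h)$ is a product of factors $(1-1/p)(1-z_pp^{-ih})^{-1}(1-\bar z_pp^{ih})^{-1}$, in which we treat $z_p$ and $\bar z_p$ as independent complex variables. Move these variables by at most $c/(B\ell)$, for at most $\ell$ primes. Each $\Pi_a$ is then multiplied by $1+O(c/B)$. If $c$ is small, \eqref{eq:sector} shows that $\Phi$ is holomorphic and bounded by $2$ on this polydisc. By Cauchy's estimates, its partial derivatives of order at most $\ell$ are bounded by $2(B\ell^2/c)^\ell$.

Now $\partial_p=iz_p\partial_{z_p}-i\bar z_p\partial_{\bar z_p}$. The expression $\partial_{p_1}\cdots\partial_{p_\ell}\Phi$ expands into at most $(2\ell)^\ell$ terms. Each is such a partial derivative, multiplied by a monomial which contains $z_p$ or $\bar z_p$ for every $p\in\{p_1,\ldots,p_\ell\}$. Writing $\Delta=-\sum_p\partial_p^2$, we find that
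\[
\|\Delta^{\ell/2}\Phi\|_2^2=\sum_{p_1,\ldots,p_\ell}\|\partial_{p_1}\cdots\partial_{p_\ell}\Phi\|_2^2\leq(CB\ell^3)^{2\ell}\Big(\ell+\sum_{p\leq y}\frac1p\Big)^\ell\leq B^{4\ell}.
\]

Let $\eta=B^{-6}$ and $\Phi_1=(1-e^{-\eta\Delta})^\ell\Phi$. Since $1-e^{-u}\leq\sqrt u$, we have $\|\Phi_1\|_2\leq B^{-\ell}$. Also $\|\Phi_1\|_\infty\leq2^\ell$, so $\|\Phi_1\|_4\leq e^{-\ell}$. By Lemma \ref{lem:euler}(iv),
\begin{equation}\label{eq:Phi1}
\|\Phi_1(1+Z)\|_2\leq e^{-\ell+O(t)}.
\end{equation}
The binomial theorem gives $\Phi-\Phi_1=e^{-\eta\Delta}\Psi$ with $\|\Psi\|_2\leq2^\ell$. Write $\Phi-\Phi_1=P+\Phi_2$, where $P$ is the projection onto the eigenvalues of $\Delta$ not exceeding $B^{13}$. The monomial $\prod f(p)^{k_p}$ has eigenvalue $\sum k_p^2\geq\sum|k_p|$, so $P$ is a short polynomial. It is obtained from $\Phi$ by a Fourier multiplier with values in $[0,1]$, so $\|P\|_2\leq1$.

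Weissler's inequality \cite{Weissler} states that the heat operator $e^{-u\Delta}$ on the circle is a contraction from $L^2$ to $L^{1+e^{2u}}$. By tensorisation, the same holds on any torus. Taking $u=\eta/2$ gives
\[
\|\Phi_2\|_{2+\eta}\leq\|e^{\eta\Delta/2}\Phi_2\|_2\leq2^\ell e^{-B^7/2}.
\]
H\"older's inequality and Lemma \ref{lem:euler}(iv) then yield
\begin{equation}\label{eq:Phi2}
\|\Phi_2(1+Z)\|_2\leq\|\Phi_2\|_{2+\eta}\|1+Z\|_{6/\eta}\leq\exp\big(-B^7/2+O(tB^6)\big).
\end{equation}
Weissler's inequality also gives $\|P\|_4\leq3^{B^{13}/2}$, while $\|Z-Z^\flat\|_4\leq e^{-B^{14}/7}$ by Lemma \ref{lem:euler}(iv). The proposition follows from these bounds, \eqref{eq:Phi1} and \eqref{eq:Phi2}, since
\[
1-P(1+Z^\flat)=(\Phi_1+\Phi_2)(1+Z)+P(Z-Z^\flat).\tag*{\qed}
\]

\subsection{Proof of Proposition \ref{prop:large}}
We use no property of the characters other than \eqref{eq:orth}. By \eqref{eq:normalisation}, the variable $(c_Jc_R)^{-1}\int K(F_J^\flat)^2$ has $L^1$ norm $O(tB^{-20})$. It therefore suffices to show that $\mathcal X=\int K\mathcal F\mathcal R\dd h$ is small, where
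\[
(\mathcal F,\mathcal R)=\Big(\frac{(F_J^\flat)^2}{c_J},\ \frac{R^2-1}{c_R}\Big)\qquad\text{or}\qquad(\mathcal F,\mathcal R)=\Big(\rho_J^\flat,\ \frac{|R|^2}{c_R}-1\Big).
\]
In both cases $|\mathcal F|=\rho_J^\flat$ and $|\mathcal R|\leq1+|R|^2/c_R$. We claim that for deterministic $a$ supported on $[-U,U]$,
\begin{equation}\label{eq:white}
\E\Big|\int a(h)\mathcal R(h)\dd h\Big|^2\ll B^{20}e^{-J}\int|a(h)|^2\dd h.
\end{equation}

Write $\mathcal R(h)=\sum_zc(z)f(z)z^{-ih}$, where $z\neq1$ runs over ratios of $y$-rough integers. Let $I$ be an interval of length $1/U$. The upper bound sieve \cite[Chapter 3]{MV} shows that an interval of length $L\geq\sqrt y$ contains $O(L/\log y)$ rough integers. So the rough $n>1$ with $\log n\in I$ have reciprocal sum $O(|I|e^{-J})$. The rough $n\leq r$ have reciprocal sum $O(B^{20})$.

In the second case, $|c(n/n')|^2\leq1/(nn')$ for coprime $n,n'$, and we sum over the larger of the two first. In the first case, $|c(n)|^2\leq d_4(n)/(c_R^2n)$, and we sum over the largest of the four factors first. Either way,
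\[
\sum_{\log z\in I}|c(z)|^2\ll B^{20}e^{-J}|I|.
\]
The left-hand side of \eqref{eq:white} is $\sum_z|c(z)|^2|\widehat a(\log z)|^2$, where $\widehat a(\theta)=\int a(h)e^{-i\theta h}\dd h$. For a partition of $\mathbb R$ into such intervals, \eqref{eq:sobolev} and Plancherel's theorem give $\sum_I|I|\sup_I|\widehat a|^2\ll\int|a|^2$. This proves \eqref{eq:white}. Conditioning on $(f(p))_{p\leq y}$, we deduce in particular that
\begin{equation}\label{eq:crude}
\E_\chi|\mathcal X|^2=\E|\mathcal X|^2\ll e^{2t}.
\end{equation}

Fix a level $1\leq u\leq e^{3t}$, and put
\[
Z_h=\frac{B^{22}\rho_J(h)}{ue^J\jb h},\qquad Y_h=\sum_{0\leq j\leq J}\frac{\rho_j(h)}{uB^2e^j\jb h}.
\]
Let $P_h$ be the polynomial constructed for $Z_h$ in Proposition \ref{prop:inverse}. We split $\mathcal X=\mathcal X_1+\mathcal X_2+\mathcal X_3$ by inserting into the integral the three terms of
\[
1=P_h+\Big(\frac1{1+Z_h^\flat}-P_h\Big)+\frac{Z_h^\flat}{1+Z_h^\flat}.
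\]
By \eqref{eq:close} and Cauchy--Schwarz, $\E_\chi|\mathcal X_2|\ll e^{-t^2/2}$. Next,
\[
\|P_hZ_h^\flat\|_2\leq\Big\|\frac{Z_h^\flat}{1+Z_h^\flat}\Big\|_2+e^{-t^2}\ll(\E Z_h)^{1/2},
\]
so $\E|P_h\rho_J^\flat(h)|^2\ll ue^J\jb hB^{-22}$. Using \eqref{eq:orth}, and then \eqref{eq:white} conditionally on $(f(p))_{p\leq y}$, we get
\begin{equation}\label{eq:X1}
\E_\chi|\mathcal X_1|^2\ll utB^{-2}.
\end{equation}

To treat $\mathcal X_3$, let $\mathcal A$ be the event that $\rho_j^\flat(h)\leq uBe^j\jb h$ for all $j\leq J$ and $|h|\leq U$. A union bound over intervals of length $e^{-j}$ and Lemma \ref{lem:euler}(iii) give
\begin{equation}\label{eq:barrier}
\PP_\chi(\mathcal A^c)\ll t^2/(uB).
\end{equation}
On $\mathcal A$ we have $Y_h^\flat\leq1$, and so
\[
\frac{Z_h^\flat}{1+Z_h^\flat}\leq2\Big(\frac1{1+Y_h^\flat}-\frac1{(1+Y_h^\flat)(1+Z_h^\flat)}\Big).
\]
The right-hand side is non-negative everywhere, and \eqref{eq:transfer} applies to both of its terms. By stationarity,
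\[
\E_\chi\big\{|\mathcal X_3|\one(\mathcal A)\big\}\ll\E^*\int_{-U}^U\min\Big(1,\frac{B^{22}e^{W_J}}{u\jb h}\Big)\min\Big(1,\frac{uB^2\jb h}{e^{W^*}}\Big)\frac{\mathrm dh}{\jb h}+e^{-t^2/3}.
\]
Since $W_J\leq W^*$, the integral is always $O(b)$. It is $O(1/B)$ if $W^*-W_J>t^{1/4}$. It is also $O(1/B)$ if $u>e^{t^{3/5}}$ and $W^*\leq\frac12t^{3/5}$. With $\mathcal E$ as in \eqref{eq:errors}, Lemma \ref{lem:spine} gives
\begin{equation}\label{eq:X3}
\E_\chi\big\{|\mathcal X_3|\one(\mathcal A)\big\}\ll\mathcal E(1/u).
\end{equation}

Trivially $\E_\chi|\mathcal X|\ll t$, so the case $u=1$ of \eqref{eq:X1}--\eqref{eq:X3} verifies \eqref{eq:criterion}. For general $u$, the same estimates give $\PP_\chi(|\mathcal X|>u)\ll\mathcal E(1/u)/u$. We integrate this over $1\leq u\leq e^{3t}$ using \eqref{eq:errorintegral}, and use \eqref{eq:crude} for larger $u$. This yields $\E_\chi|\mathcal X|=o(\sqrt t)$.\qed

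\section{Proof of Theorem \ref{thm:zeta}}\label{sec:zeta}

Make the definitions of Section \ref{sec:setup} with $r=T$, and evaluate polynomials at $f(n)=n^{-i\tau}$. The mean value theorem for Dirichlet polynomials gives $\E|\mathcal S|^2\ll e^t$. Together with \eqref{eq:smoothing}, it also gives \eqref{eq:mellin} with $\zeta(s+i\tau)$ in place of $L(s,\chi)$. The residue at the pole is negligible, because of the factor $e^{z^2/U_0^2}$.

Define the unimodular function $X_\zeta$ by $\zeta(\frac12+iv)=X_\zeta(v)\zeta(\frac12-iv)$. The approximate functional equation \cite[Chapter 4]{Titchmarsh} reads
\[
\zeta(s+i\tau)=A_0+X_\zeta(\tau+h)\overline{A_0}+O(T^{-1/4}),\qquad A_0=\sum_{n\leq\sqrt{(\tau+h)/2\pi}}n^{-s-i\tau}.
\]
In the mean square of $A_0-A$, the off-diagonal terms contribute
\[
\ll\frac1T\sum_{n\neq n'\leq\sqrt T}\frac1{\sqrt{nn'}\,|\log(n/n')|}=o(1).
\]
So \eqref{eq:afe} holds, and we may again replace $A_0$ by $A$.

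To recover exact orthogonality, take $\tau=\tau_0+\tau_1$. Here $\tau_0$ is uniform on $[T,2T]$, and $\tau_1$ is independent of it, with the Fej\'er density $(1-\cos av)/(\pi av^2)$ for $a=e^{30t}/T$. The Fourier transform of this density is supported on $[-a,a]$, so \eqref{eq:orth} holds conditionally on $\tau_0$. The event
\[
\mathcal B=\big\{\tau\in[T,2T],\ |\tau_1|\leq Te^{-25t}\big\}
\]
has probability $1-O(e^{-5t})$, and on it the law of $\tau$ is dominated by the uniform law on $[T,2T]$. Under the uniform law $\mathcal S$ has second moment $O(e^t)$, and under the new law the normalised integrals of $A^2$, $|A|^2$ and $\rho_J^\flat$ against kernels have second moments $O(e^{3t})$. By Cauchy--Schwarz, we may therefore pass between the two laws through $\mathcal B$, with errors that are $o(1)$ in $L^1$.

On $\mathcal B$, Stirling's formula gives, for $|h|\leq U$,
\[
X_\zeta(\tau+h)=\varepsilon X(h)+O(e^{-3t}),\qquad\varepsilon=X_\zeta(\tau),\quad X(h)=(\tau_0/2\pi)^{-ih}.
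\]
Applying Proposition \ref{prop:large} conditionally on $\tau_0$, we obtain \eqref{eq:reduced}. The phase now satisfies $\phi'(h)=-\lambda-\log(\tau_0/2\pi T)$. The last logarithm is bounded and has a bounded density. Hence \eqref{eq:phase1} holds, and \eqref{eq:phase2} follows from Plancherel's theorem.

We obtain \eqref{eq:stieltjes} and \eqref{eq:moments} as before, by conditioning on $\tau_0$ and then averaging. It remains to replace Deligne's bound in the proof that $\varepsilon^lP$ has mean $o(1)$ for fixed $l\geq1$. The range $|\tau_1|>T/2$ contributes $o(1)$, since $\|P\|_2\leq1$. In the remaining range, each monomial of $\varepsilon^lP$ has a phase whose derivative is monotone and equals $-(l+o(1))\log T$. The density of $\tau_1$ has total variation $O(a)$, so the first derivative test bounds the contribution of each monomial by $O(a)$. There are $T^{o(1)}$ monomials, and their total is $o(1)$. The rest of Section \ref{sec:conclusion} is unchanged.\qed

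\appendix

\section{Euler product estimates}

We repeatedly use the elementary inequality
\begin{equation}\label{eq:sobolev}
\sup_I|G|\leq\frac1{|I|}\int_I|G|+\int_I|G'|.
\end{equation}
The factor of $\rho_j(h)$ at a prime $p$ is the Poisson kernel
\[
\pi_p(h)=\frac{1-1/p}{|1-f(p)p^{-1/2-ih}|^2}=\sum_{k\in\mathbb Z}p^{-|k|/2}f(p)^kp^{-ikh}.
\]

\begin{lemma}[Moments and correlations]\label{lem:euler}
Let $0\leq j\leq l\leq J$.
\begin{enumerate}
\item[(i)] For $v\neq0$, we have $\sum_{y_j<p\leq y_l}p^{-1-iv}\ll(|v|e^j)^{-1}+\jb v\exp(-ce^{j/2})$.
\item[(ii)] $\E\{\pi_p(0)\pi_p(v)\}=1+2p^{-1}\cos(v\log p)+O(p^{-2})$. Consequently $\E\rho_j(h)^2\ll e^{2j}$, and $\E\{\rho_{j,l}(0)\rho_{j,l}(v)\}\ll1$ for $e^{-j}\leq|v|\leq3$.
\item[(iii)] $\E|\rho_j'(h)|\ll e^j$, and $\E\sup_I\rho_j\ll1$ for any interval $I$ of length $e^{-j}$. The same bounds hold for $\rho_{j_0,j}$, and for $\rho_j^\flat$ under any average satisfying \eqref{eq:orth}.
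\item[(iv)] $\|\rho_j(h)\|_m\leq e^{O(mt)}$ uniformly in $m\geq1$, and $\|\rho_j(h)-\rho_j^\flat(h)\|_8\ll e^{-B^{14}/6}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by partial summation from the prime number theorem with the classical error term \cite[Theorem 6.9]{MV}. Part (ii) follows from the Fourier series of $\pi_p$, Mertens' theorem and (i). For (iii), summing over $y_j$-smooth $n$ gives
\[
\E|F_j'(h)|^2=\sum_n\frac{(\log n)^2}n\ll e^{2j}\sum_nn^{-1+e^{-j}/2}\ll e^{2j}c_j.
\]
We then apply Cauchy--Schwarz and \eqref{eq:sobolev}. The same computation covers the two variants.

For (iv), let $F_j(h;z)$ be the product with each $f(p)$ replaced by $zf(p)$, where $|z|\leq5/4$. The logarithm of its modulus is a sum of independent centred terms of size $O(p^{-1/2})$. Hoeffding's lemma gives $\|F_j(h;z)\|_m\leq e^{O(mt)}$. By Cauchy's formula in $z$, the part of $F_j$ with $\Omega(n)=k$ has $L^{16}$ norm at most $(4/5)^ke^{O(t)}$. Summing over $k>B^{14}$ finishes the proof.
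\end{proof}

\begin{lemma}[Equidistribution]\label{lem:equi}
Let $\phi$ be an admissible phase, and let $I$ be an interval in its domain with $|I|\gg B^{-1}\max_I|h|$. Then uniformly in $\alpha\geq0$,
\[
\E\bigg|\frac1{|I|}\int_Ie^{i\alpha g(h)\cos\phi(h)}\dd h-\E\,\mathrm J_0\big(\alpha g(0)\big)\bigg|\ll\frac\alpha{b^2}.
\]
\end{lemma}
\begin{proof}
Assume $\alpha>0$, and write $e^{i\alpha g\cos\theta}-1=\alpha g\,G(\log g,\theta)$. The function $G(u,\theta)$ and its first derivatives are bounded by $2$. Multiply it by a Lipschitz cutoff in $u$, equal to one on $[-b^2,b^2]$ and supported on $[-2b^2,2b^2]$, and extend it with period $4b^2$. Take the Fej\'er mean of order $b^6$ in both variables. This is a bounded trigonometric polynomial which approximates $G$ to within $O(b^{-2})$ for $|u|\leq b^2$. It has $O(b^{12})$ terms, with bounded coefficients and with frequencies $O(b^4)$ in $u$. Also
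\[
\E\big\{g(0)\one(|\log g(0)|>b^2)\big\}\leq e^{-b^2}\big(1+\E g(0)^2\big)\ll b^{-2}.
\]
Since $\mathrm J_0(u)$ is the mean of $e^{iu\cos\theta}$ over $\theta$, it suffices to prove that for $l\in\mathbb Z$ and $\Re z=1$, $z\ll b^4$,
\[
\E\bigg|\frac1{|I|}\int_Ig(h)^ze^{il\phi(h)}\dd h-\one(l=0)\,\E g(0)^z\bigg|^2\ll\frac1B.
\]

Expand $g(h)^z=\sum c(n/n')f(n)\overline{f(n')}(n/n')^{-ih}$ over coprime $y_{j_0}$-smooth $n,n'$. Then $\sum|c(n/n')|^2=\E g(0)^2\ll B^8$. For $l\neq0$, \eqref{eq:phase2} bounds the left-hand side by $O(B^{10}/H)$.

Let $l=0$, and put $\eta=|I|^{-1/2}$. The terms with $|\log(n/n')|>\eta$ contribute $O(B^8\eta^2)$. For the rest, let $k=\lceil|z|\rceil$. Expanding $F_{j_0}^z\overline{F_{j_0}}^{\,z}$, and using $|d_z|\leq d_k$ and the submultiplicativity of $d_k$, we obtain
\[
|c(n/n')|\leq c_{j_0}^{k^2}\,\frac{d_k(n)d_k(n')}{\sqrt{nn'}}.
\]
For each $n$ there are $O(\eta n)$ integers $n'\neq n$ with $|\log(n/n')|\leq\eta$. By the inequality of arithmetic and geometric means, these terms contribute
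\[
\ll\eta\,c_{j_0}^{2k^2}\sum_{p\mid n\Rightarrow p\leq y_{j_0}}\frac{d_k(n)^4}n\leq\eta\,c_{j_0}^{2k^2+k^4}=\eta\exp\big(b^{O(1)}\big).
\]
This is $O(1/B)$, because $|I|\gg H/B$.
\end{proof}

\section{Proof of Lemma \ref{lem:spine}}\label{app:spine}

\subsection*{The walk}
Under $\PP^*$ the $f(p)$ remain independent, and $\E^*f(p)^k=p^{-|k|/2}$ for $p\leq y$. Thus $\log\pi_p(0)$ is $O(p^{-1/2})$, with mean $-\log(1-1/p)$ and variance $2/p+O(p^{-3/2})$. It follows that $W_j$ has mean $O(1)$ and variance $2j+O(1)$, and that its increments are independent with bounded fourth moments. Hoeffding's maximal inequality gives the bound for $W^*$ in (ii).

By Skorokhod's embedding \cite[Theorem A.1]{HallHeyde}, we may write $W_j-\E^*W_j=\mathcal G(T_j)$ on an extended probability space. Here $\mathcal G$ is a Brownian motion with variance $2$ per unit time. The increments of $T_j$ are independent with bounded variance, and $\E^*T_j=j+O(1)$. Kolmogorov's inequality gives $\max_j|T_j-j|\leq t^{3/5}$ outside an event of probability $O(t^{-1/5})$. Outside a much smaller event, $\mathcal G$ varies by at most $t^{1/3}$ on every subinterval of $[0,2t]$ of length $t^{3/5}$. When both hold, $W_j=\mathcal G(j)+O(t^{1/3})$ for all $j$, and $\log g(0)=W_{j_0}+j_0\ll t^{1/3}$.

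\subsection*{The masses}
For $j_0\leq j\leq J$, put $w_j=e^{-j}\rho_{j_0,j}(0)=e^{W_j}/g(0)$. If $e^{-j}\leq|h|\leq2$, or if $j=J$, then Lemma \ref{lem:euler}(ii) gives
\begin{equation}\label{eq:massupper}
\E^*\Big\{\frac{\nu(h)}{\rho_{j_0,j}(0)}\Big\}=\E\{\rho_{j,J}(0)\rho_{j,J}(h)\}\ll1.
\end{equation}
So the $\nu$-mass of the annulus $e^{-j}\leq|h|\leq e^{1-j}$, divided by $w_j$, has bounded mean under $\PP^*$. The same is true of $m_J(0)/w_J$, and of the mass of $e^{-j_0}\leq|h|\leq2$. Also $\E^*\{1/g(0)\}=1$. Markov's inequality at level $e^{\sqrt t}$ now deduces the second bound in (ii) from the first.

In the other direction, let $I=[0,e^{-j}]$, and note that $m_j(h)\geq\int_I\nu$ for $h\in I$. By stationarity and Lemma \ref{lem:euler}(iii),
\begin{equation}\label{eq:masslower}
\E^*\Big\{\frac{w_j}{m_j(0)}\Big\}=\E\int_I\frac{\nu(h)\rho_{j_0,j}(h)}{m_j(h)}\dd h\leq\E\sup_I\rho_{j_0,j}\ll1.
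\end{equation}
Apply Markov's inequality at level $t^2$ to the $O(t)$ variables controlled by \eqref{eq:massupper} and \eqref{eq:masslower}, and recall that $m_j(0)$ decreases with $j$. Outside an event of probability $O(t^{-1/5})$, we obtain, for all $j_0\leq j\leq J$,
\begin{equation}\label{eq:masses}
\log m_j(0)=\max_{[j,J]}\mathcal G+O(t^{1/3}),\qquad\log\int_{e^{-j}\leq|h|\leq2}\nu\leq\max_{[0,j]}\mathcal G+O(t^{1/3}).
\end{equation}
In particular, $\log m_{j_0}(0)$ and $W^*$ are both $\mathcal G^*+O(t^{1/3})$, where $\mathcal G^*=\max_{[0,J]}\mathcal G\geq0$.

\subsection*{The arcsine law}
Let $\mathcal D=\max_{[j_1,J]}\mathcal G-\max_{[0,j_1]}\mathcal G$. By reflection and time reversal at $j_1$, this is the difference of the absolute values of two independent centred Gaussians, whose variances add up to $2J$. Hence $\mathcal D$ has a density bounded by $O(t^{-1/2})$. The same holds for $\mathcal G^*$ and $\mathcal G^*-\mathcal G(J)$, which gives the first three bounds in (i).

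Discard the exceptional events above and those in (ii), and let $C$ be large. If $\mathcal D<-Ct^{1/3}$, then \eqref{eq:masses} implies $E_-$. If $\mathcal D>Ct^{1/3}$, then the bound on the oscillation of $\mathcal G$ forces $j_1+30b\leq J$. In that case \eqref{eq:masses} with $j=j_1+30b$ implies $E_+$, and $\log M=\mathcal G^*+O(t^{1/3})$. This completes the proof of (i).

The events $E_+$ and $E_-$ are disjoint, so $E_+$ agrees with $\{\mathcal D>0\}$ up to probability $O(t^{-1/6})$. Since $\log M\leq t^{3/5}$ on $E_+$, we also have
\[
\E^*\{\one(E_+)\log^+M\}=\E^*\{\mathcal G^*\one(\mathcal D>0)\}+o(\sqrt t).
\]
For a standard Brownian motion on $[0,1]$, the maximum $a$ and its location $u$ have joint density $\pi^{-1}au^{-3/2}(1-u)^{-1/2}e^{-a^2/2u}$ \cite[Section 2.8]{KS}. Integrating over $u>j_1/J$ and rescaling, we find that
\[
\PP^*(\mathcal D>0)=\frac2\pi\arccos\sqrt{j_1/J},\qquad\E^*\{\mathcal G^*\one(\mathcal D>0)\}=2\sqrt{(J-j_1)/\pi}.
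\]
Part (iii) now follows from \eqref{eq:j1}.\qed

\begin{thebibliography}{99}

\bibitem{AW} M.~Aizenman and S.~Warzel, On the ubiquity of the Cauchy distribution in spectral problems, \textit{Probab. Theory Related Fields} 163 (2015).

\bibitem{Atherfold} C.~Atherfold, The $\beta=2$ partition function of Dirichlet $L$-functions and typical maxima, arXiv:2608.09906.

\bibitem{Bazzi} L.~Bazzi, Polylogarithmic independence can fool DNF formulas, \textit{SIAM J. Comput.} 38 (2009).

\bibitem{BG} J.~Bober and L.~Goldmakher, The distribution of the maximum of character sums, \textit{Mathematika} 59 (2013).

\bibitem{Deligne} P.~Deligne, Applications de la formule des traces aux sommes trigonom\'etriques, in \textit{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{GW} O.~Gorodetsky and M.~D.~Wong, On the limiting distribution of sums of random multiplicative functions, arXiv:2508.12956.

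\bibitem{HallHeyde} P.~Hall and C.~C.~Heyde, \textit{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{Hamdan} J.~Hamdan, Partial sums of random multiplicative functions with supercritical divisor twists, arXiv:2604.05563.

\bibitem{Hardy} S.~Hardy, The distribution of partial sums of random multiplicative functions with a large prime factor, arXiv:2503.06256.

\bibitem{HarperRMF} A.~J.~Harper, Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos, \textit{Forum Math. Pi} 8 (2020).

\bibitem{HarperPartition} A.~J.~Harper, On the partition function of the Riemann zeta function, and the Fyodorov--Hiary--Keating conjecture, arXiv:1906.05783.

\bibitem{HarperTypical} A.~J.~Harper, The typical size of character and zeta sums is $o(\sqrt x)$, arXiv:2301.04390.

\bibitem{HarperLower} A.~J.~Harper, Lower bounds for low moments of character sums, I: Short sums with general multiplicative weights, arXiv:2607.01184.

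\bibitem{HuShi} Y.~Hu and Z.~Shi, Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees, \textit{Ann. Probab.} 37 (2009).

\bibitem{Hussain} A.~Hussain, The limiting distribution of character sums, \textit{Int. Math. Res. Not.} (2022).

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \textit{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{KS} I.~Karatzas and S.~E.~Shreve, \textit{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, \textit{Multiplicative Number Theory I: Classical Theory}, Cambridge Univ. Press, 2007.

\bibitem{NN} J.~Najnudel and A.~Nikeghbali, Cauchy laws for zeta logarithmic derivatives and stationary Stieltjes transforms, arXiv:2609.15862.

\bibitem{Titchmarsh} E.~C.~Titchmarsh, \textit{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford Univ. Press, 1986.

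\bibitem{Weissler} F.~B.~Weissler, Logarithmic Sobolev inequalities and hypercontractive estimates on the circle, \textit{J. Funct. Anal.} 37 (1980).

\end{thebibliography}

\end{document}
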